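\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\tp}{\tilde{p}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of heat kernel estimates with Hardy potential]
{A short proof of the heat kernel estimates for the fractional Laplacian
with Hardy potential on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jakubowski and Maciocha on the heat
kernel of the Dirichlet fractional Laplacian with Hardy potential on the
half-line. A single absorption inequality replaces the iteration of exponents
near the origin, and the critical coupling constant needs no separate treatment.
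\end{abstract}

\maketitle

\section{Introduction}
Fix $\alpha\in(0,2)$, put $D=(0,\infty)$, and write $\Delta_D^{\alpha/2}$ for
the fractional Laplacian with zero condition outside $D$. This note concerns
the operator
\begin{equation}\label{eq:operator}
  \Delta_D^{\alpha/2}+\kappa x^{-\alpha},
\end{equation}
whose coupling constant is parametrized as $\kappa=\kappa_\delta$, where
\begin{equation*}
  \kappa_\beta=\frac{\Gamma(\beta+\alpha/2)\,\Gamma(1-\beta+\alpha/2)}
  {\Gamma(\beta)\,\Gamma(1-\beta)},\qquad \beta\in(0,1).
\end{equation*}
As in \cite{JM}, the heat kernel $\tp$ of \eqref{eq:operator} is the sum of the
perturbation series, which we recall in Subsection~\ref{ss:pert}. Our aim is a
new proof of the following result of Jakubowski and Maciocha
\cite[Theorem~1.1]{JM}.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2]$. The heat kernel $\tp$ of \eqref{eq:operator} is finite
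and jointly continuous on $(0,\infty)\times D\times D$, and for all $t>0$ and
$x,y\in D$,
\begin{equation}\label{eq:main}
  \tp(t,x,y)\approx
  \Big(1\wedge\frac{x}{t^{1/\alpha}}\Big)^{\alpha/2-\delta}
  \Big(1\wedge\frac{y}{t^{1/\alpha}}\Big)^{\alpha/2-\delta}
  \Big(t^{-1/\alpha}\wedge\frac{t}{|x-y|^{1+\alpha}}\Big).
\end{equation}
\end{theorem}

Without the potential the boundary exponent is $\alpha/2$, see \eqref{eq:pD}.
Thus $\tp$ is not comparable with the unperturbed kernel, and \eqref{eq:main}
lies outside the perturbation theory of Kato class potentials.

The letters $c,C$ stand for positive constants which depend only on $\alpha$
and $\delta$ and may change from line to line; $C_r$ may also depend on $r$.
The relation $f\approx g$ means $cg\le f\le Cg$, and $\wedge$, $\vee$ denote
minimum and maximum. Integrals and series of nonnegative terms take values in
$[0,\infty]$ and are interchanged by Tonelli's theorem.

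\subsection{Historical background}
The heat equation with an inverse square potential goes back to Baras and
Goldstein \cite{BG}; for bounds on its heat kernel see Milman and Semenov
\cite{MS}. For $\Delta^{\alpha/2}+\kappa|x|^{-\alpha}$ in $\R^d$ with
$\kappa>0$, sharp estimates were found by Bogdan, Grzywny, Jakubowski and
Pilarczyk \cite{BGJP}. Their method integrates Duhamel's formula against power
functions, starting from the supermedian functions of Bogdan, Dyda and Kim
\cite{BDK}. Kinzebulatov and Semenov \cite{KS} treated the same operator by
desingularizing weights. The method of \cite{BGJP} was carried over to the
half-line in \cite{JM}, with the constant $\kappa_\beta$ computed in
\cite{JMgs}, and to subordinated Bessel kernels by Bogdan, Jakubowski and Merz
\cite{BJM}. Recently Jakubowski and Szczypkowski \cite{JS} simplified one stage
of this method, the construction of invariant functions, by reducing it to an
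integrability condition.

For small $\kappa$, the operator \eqref{eq:operator} is a regional fractional
Laplacian with a critical killing term. Such operators are studied in great
generality by Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV1,CKSV2}. The boundary
exponents there are positive and at least $\alpha-1$, which excludes
$\delta=1/2$. To our knowledge, the only earlier proof of
Theorem~\ref{thm:main} in the whole range of parameters is that of \cite{JM}.

\subsection{Comments}
By scaling one may take $t=1$. The hard part of Theorem~\ref{thm:main} is then
the upper bound when both $x$ and $y$ are small. In \cite{JM} it takes six
lemmas (Lemmas~4.4--4.9; we use the numbering of the arXiv version). There, a
pointwise bound with a non-optimal exponent is turned into moment bounds, which
are improved by iteration and fed back into Duhamel's formula.

We avoid all these intermediate bounds. Let $h(x)=x^{\alpha/2-\delta}$, and let
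$M(\eta)$ be the supremum of $\tp(1,x,y)/(h(x)h(y))$ over $x\le1$ and
$y\ge\eta$. The easier estimate away from the origin shows that
$M(\eta)<\infty$, with no useful control as $\eta\to0$. We prove that
\begin{equation}\label{eq:absorb}
  M(\eta)\le Cr^{\alpha/2}M(\eta)+CM(r),\qquad 0<\eta<r\le2^{-1/\alpha}.
\end{equation}
Fixing one small $r$, we get a bound for $M(\eta)$ that does not depend on
$\eta$. Inequality \eqref{eq:absorb} is the Chapman--Kolmogorov equation
averaged over the intermediate time. The small factor appears because the
$h$-transformed process spends little time in $(0,r)$.

Three other steps also become shorter. The constant $\kappa_\beta$ comes from
two beta integrals, so \cite{JMgs} is not needed. The integral identity for
$\tp$ is derived from partial sums of the perturbation series, so no
integrability has to be checked beforehand and $\delta=1/2$ is not a special
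case. Continuity follows from the invariance of $h$ by Scheff\'e's argument,
without further estimates of the Duhamel integral.

The remaining ideas are borrowed, although we prove what we use. The framework
is that of \cite{BGJP}. In Lemma~\ref{lem:series}, the inequality is an
instance of \cite[Theorem~1]{BDK} and the identity is a case of
\cite[Theorem~3.1]{JM}. Our proof is a termwise version of the combination of
Dynkin's and Duhamel's formulas in \cite{JM,JS}, see also \cite{JKS}.
Lemmas~\ref{lem:cut} and~\ref{lem:away} condense
\cite[Lemmas~3.3, 3.4, 4.2 and~4.3]{JM}. The lower bound follows \cite{BGJP,JM},
with the cases merged into one. Inequalities that bound a supremum in terms of
itself are an old device; for heat kernels compare the localization arguments
in \cite{Ki,GH}. The results we quote without proof concern only the
unperturbed stable process, and they are stated at the beginning of
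Section~\ref{sec:prelim}.

Section~\ref{sec:prelim} describes the killed process and the perturbation
series. In Section~\ref{sec:inv} we prove that $h$ is invariant and estimate
the time spent near the origin. Section~\ref{sec:est} contains the upper bound,
the lower bound and the continuity of $\tp$.

\section{Preliminaries}\label{sec:prelim}
Let $p(t,x,y)$ be the transition density of the L\'evy process on $\R$ with
characteristic function $e^{-t|\xi|^\alpha}$. It satisfies the classical
estimate
\begin{equation}\label{eq:p}
  p(t,x,y)\approx t^{-1/\alpha}\wedge\frac{t}{|x-y|^{1+\alpha}},
  \qquad t>0,\ x,y\in\R.
\end{equation}
In particular $p(1,x,y)\approx(1+|x-y|)^{-1-\alpha}$. From now on
$\delta\in(0,1/2]$ is fixed and $\kappa=\kappa_\delta$. For $x\in D$ and
$\beta\in\R$ we put
\begin{equation*}
  q(x)=\kappa x^{-\alpha},\qquad h_\beta(x)=x^{\alpha/2-\beta},\qquad
  h=h_\delta,\qquad w(x)=h(1\wedge x).
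\end{equation*}
Note that $qh_\beta=\kappa h_{\beta+\alpha}$.

\subsection{Killed process}
Let $p_D$ be the transition density of the process killed when it leaves $D$,
and let $P_tf(x)=\int_Dp_D(t,x,y)f(y)\,dy$. The kernel $p_D$ is jointly
continuous and symmetric. It satisfies the Chapman--Kolmogorov equation and the
scaling $p_D(t,x,y)=\lambda p_D(\lambda^\alpha t,\lambda x,\lambda y)$,
$\lambda>0$. Moreover, see \cite{CKS,BGR10},
\begin{equation}\label{eq:pD}
  p_D(t,x,y)\approx\Big(1\wedge\frac{x^{\alpha/2}}{t^{1/2}}\Big)
  \Big(1\wedge\frac{y^{\alpha/2}}{t^{1/2}}\Big)p(t,x,y),
  \qquad t>0,\ x,y\in D.
\end{equation}
For $x\ne y$ the Green function of $D$ equals
\begin{equation}\label{eq:green}
\begin{split}
  \int_0^\infty p_D(t,x,y)\,dt
  &=\frac{|x-y|^{\alpha-1}}{2^\alpha\Gamma(\alpha/2)^2}
    \int_0^{4xy/(x-y)^2}\frac{s^{\alpha/2-1}}{(1+s)^{1/2}}\,ds\\
  &=\frac1{\Gamma(\alpha/2)^2}
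    \int_0^{x\wedge y}(x-u)^{\alpha/2-1}(y-u)^{\alpha/2-1}\,du .
\end{split}
\end{equation}
The first line is the formula of Blumenthal, Getoor and Ray \cite{BGR61} for
the interval $(0,R)$, in the limit $R\to\infty$. The second follows by the
substitution $s=4(x-u)(y-u)/(x-y)^2$, for which
$1+s=(x+y-2u)^2/(x-y)^2$. It is the known Wiener--Hopf form of the Green
function, cf.\ \cite[Chapter~VI]{Be}.

\begin{lemma}\label{lem:dynkin}
The function $\beta\mapsto\kappa_\beta$ is strictly increasing on $(0,1/2]$.
For $\beta\in(0,1)$ and $t>0$,
\begin{equation}\label{eq:dynkin}
  P_th_\beta+\kappa_\beta\int_0^tP_sh_{\beta+\alpha}\,ds=h_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\alpha/2$ and let $B$ be the beta function. By \eqref{eq:green},
\begin{align*}
  \int_0^\infty P_sh_{\beta+\alpha}(x)\,ds
  &=\frac1{\Gamma(a)^2}\int_0^x(x-u)^{a-1}
    \int_u^\infty(y-u)^{a-1}y^{-a-\beta}\,dy\,du\\
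  &=\frac{B(a,\beta)}{\Gamma(a)^2}\int_0^x(x-u)^{a-1}u^{-\beta}\,du
   =\frac{B(a,\beta)B(a,1-\beta)}{\Gamma(a)^2}\,x^{a-\beta}
   =\frac{h_\beta(x)}{\kappa_\beta}.
\end{align*}
Applying $P_t$ gives $P_th_\beta=\kappa_\beta\int_t^\infty
P_sh_{\beta+\alpha}\,ds$, and \eqref{eq:dynkin} follows. The function
\begin{equation*}
  \frac{\Gamma(a)^2}{\kappa_\beta}=B(a,\beta)B(a,1-\beta)
  =\int_0^1\!\!\int_0^1\Big(\frac uv\Big)^{\beta}
   \frac{(1-u)^{a-1}(1-v)^{a-1}}{u}\,du\,dv
\end{equation*}
is strictly convex in $\beta$ and symmetric about $1/2$. Hence it strictly
decreases on $(0,1/2]$.
\end{proof}

\subsection{Schr\"odinger perturbations by the Hardy potential}\label{ss:pert}
For a Borel function $V\ge0$ on $D$, let $p^V=\sum_{n\ge0}p_n^V$, where
$p_0^V=p_D$ and
\begin{equation}\label{eq:rec}
  p_{n+1}^V(t,x,y)=\int_0^t\!\!\int_Dp_n^V(s,x,z)V(z)p_D(t-s,z,y)\,dz\,ds .
\end{equation}
Equivalently, with $(s_0,z_0)=(0,x)$ and $(s_{n+1},z_{n+1})=(t,y)$,
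\begin{equation}\label{eq:simplex}
  p_n^V(t,x,y)=\int_{0<s_1<\dots<s_n<t}\int_{D^n}
  \prod_{i=0}^np_D(s_{i+1}-s_i,z_i,z_{i+1})\prod_{i=1}^nV(z_i)\,dz\,ds .
\end{equation}
The heat kernel of \eqref{eq:operator} is $\tp=p^q$. We write $\tP_t$ and
$P_t^{(n)}$ for the integral operators with kernels $\tp(t,\cdot,\cdot)$ and
$p_n^q(t,\cdot,\cdot)$.

The following properties are standard \cite{BHJ} and require no finiteness.
Summing \eqref{eq:rec} gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
  p^V(t,x,y)=p_D(t,x,y)
  +\int_0^t\!\!\int_Dp^V(s,x,z)V(z)p_D(t-s,z,y)\,dz\,ds .
\end{equation}
By \eqref{eq:simplex} and the homogeneity of $q$, the kernel $\tp$ is symmetric
and
\begin{equation}\label{eq:scaling}
  \tp(t,x,y)=\lambda\,\tp(\lambda^\alpha t,\lambda x,\lambda y),
  \qquad\lambda>0.
\end{equation}
Splitting \eqref{eq:simplex} according to how many of the $s_i$ are smaller
than $s$, and summing over $n$, gives the Chapman--Kolmogorov equation
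\begin{equation}\label{eq:CK}
  \tp(t,x,y)=\int_D\tp(s,x,z)\,\tp(t-s,z,y)\,dz,\qquad 0<s<t.
\end{equation}

The next lemma removes the bounded part of the potential.

\begin{lemma}\label{lem:cut}
For $r,t>0$ and $x,y\in D$,
\begin{equation*}
  \tp(t,x,y)\le e^{tq(r)}\Big[p_D(t,x,y)
  +\int_0^t\!\!\int_0^r\tp(s,x,z)q(z)p_D(t-s,z,y)\,dz\,ds\Big].
\end{equation*}
\end{lemma}

\begin{proof}
Let $V=q\mathbf 1_{(0,r)}$ and $m=q(r)$, so that $V\le q\le V+m$. In formula
\eqref{eq:simplex} for $p_n^{V+m}$, expand $\prod_i(V(z_i)+m)$ and integrate
out the points $z_i$ that carry the factor $m$, using the Chapman--Kolmogorov
equation for $p_D$. This gives
$p_n^{V+m}=\sum_{j=0}^n\frac{(mt)^j}{j!}\,p_{n-j}^V$. Hence
$\tp\le p^{V+m}=e^{mt}p^V$. Now apply \eqref{eq:duhamel} and use $p^V\le\tp$
under the integral.
\end{proof}

\section{Invariant functions}\label{sec:inv}
The following theorem says that $\tp(t,x,y)h(y)/h(x)$ is a probability density
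in $y$, and that the corresponding process spends little time near the origin.

\begin{theorem}\label{thm:inv}
We have
\begin{equation}\label{eq:inv}
  \tP_th=h,\qquad t>0,
\end{equation}
and
\begin{equation}\label{eq:occupation}
  \int_0^1\!\!\int_0^r\tp(s,x,z)h(z)\,dz\,ds\le Cr^{\alpha/2}h(x),
  \qquad x,r\in(0,1].
\end{equation}
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:series}
For $t>0$ we have $\tP_th\le h$. If $0\vee(\delta-\alpha)<\beta<\delta$, then,
as an identity in $[0,\infty]$,
\begin{equation}\label{eq:identity}
  \tP_th_\beta=h_\beta+(\kappa-\kappa_\beta)\int_0^t\tP_sh_{\beta+\alpha}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and $x\in D$. For $\beta\in(0,\delta]$ put
\begin{equation*}
  a_n(\beta)=P_t^{(n)}h_\beta(x),\qquad
  b_n(\beta)=\int_0^tP_s^{(n)}h_{\beta+\alpha}(x)\,ds .
\end{equation*}
By \eqref{eq:dynkin}, $a_0(\beta)+\kappa_\beta b_0(\beta)=h_\beta(x)$. By
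\eqref{eq:rec} and \eqref{eq:dynkin},
\begin{equation*}
  a_{n+1}(\beta)+\kappa_\beta b_{n+1}(\beta)
  =\int_0^tP_s^{(n)}\Big[q\Big(P_{t-s}h_\beta
   +\kappa_\beta\int_0^{t-s}P_uh_{\beta+\alpha}\,du\Big)\Big](x)\,ds
  =\kappa\,b_n(\beta).
\end{equation*}
By induction all these numbers are finite. Adding the equations, we get
\begin{equation}\label{eq:partial}
  \sum_{n=0}^Na_n(\beta)+\kappa_\beta b_N(\beta)
  =h_\beta(x)+(\kappa-\kappa_\beta)\sum_{n=0}^{N-1}b_n(\beta).
\end{equation}
For $\beta=\delta$ this shows that $\tP_th(x)\le h(x)$ and
$\kappa b_N(\delta)\le h(x)$.

Now let $0\vee(\delta-\alpha)<\beta<\delta$ and $r>0$. Then
$h_{\beta+\alpha}\le r^{\delta-\beta}h_{\delta+\alpha}$ on $(0,r]$ and
$h_{\beta+\alpha}\le r^{\delta-\beta-\alpha}h$ on $[r,\infty)$. Therefore
\begin{equation*}
  b_N(\beta)\le r^{\delta-\beta}\,\frac{h(x)}{\kappa}
  +r^{\delta-\beta-\alpha}\int_0^tP_s^{(N)}h(x)\,ds .
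\end{equation*}
The last integral tends to $0$ as $N\to\infty$, because its sum over $N$ is
$\int_0^t\tP_sh(x)\,ds\le th(x)$. Since $r$ is arbitrary, $b_N(\beta)\to0$.
Letting $N\to\infty$ in \eqref{eq:partial} proves \eqref{eq:identity}.
\end{proof}

\begin{lemma}\label{lem:away}
For every $r\in(0,1]$,
\begin{equation*}
  \tp(1,x,y)\le C_r\,w(x)\,p(1,x,y),\qquad x\in D,\ y\ge r.
\end{equation*}
\end{lemma}

\begin{proof}
Let $F_t(x)=\int_1^2\tp(t,x,v)\,dv$. By Lemma~\ref{lem:series},
$F_t\le C\tP_th\le Ch$. If $0<s\le2$, $0<z<r/2$, $y\ge r$ and $v\in[1,2]$, then
$y-z\ge y/2$, so \eqref{eq:p} and \eqref{eq:pD} give
\begin{equation*}
  p_D(s,z,y)\le Cz^{\alpha/2}s^{1/2}y^{-1-\alpha}
  \le Cy^{-1-\alpha}p_D(s+1,z,v).
\end{equation*}
Hence, for $t\le2$, Duhamel's formula at time $t+1$ yields
\begin{equation*}
  \int_0^t\!\!\int_0^{r/2}\tp(s,x,z)q(z)p_D(t-s,z,y)\,dz\,ds
  \le Cy^{-1-\alpha}\,\tp(t+1,x,v).
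\end{equation*}
We integrate over $v\in[1,2]$ and apply Lemma~\ref{lem:cut} with $r/2$ in place
of $r$. This gives
\begin{equation}\label{eq:away}
  \tp(t,x,y)\le C_r\big[p_D(t,x,y)+F_{t+1}(x)\,y^{-1-\alpha}\big],
  \qquad t\le2,\ x\in D,\ y\ge r.
\end{equation}
For $x>1$ and $v\in[1,2]$, we use \eqref{eq:away} with $(2,v,x)$ in place of
$(t,x,y)$. Since $F_3(v)\le C$, we get
$\tp(2,x,v)=\tp(2,v,x)\le C_rx^{-1-\alpha}$. Together with $F_2\le Ch$ on
$(0,1]$, this shows that
\begin{equation*}
  F_2(x)\le C_r\,w(x)(1\vee x)^{-1-\alpha},\qquad x\in D.
\end{equation*}
Now take $t=1$ in \eqref{eq:away}. The first term in the brackets is at most
$Cw(x)p(1,x,y)$ by \eqref{eq:pD}. The second is at most $C_rw(x)p(1,x,y)$,
because $1+|x-y|\le3(1\vee x)y/r$ for $y\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Fix $\beta=\delta-(\alpha\wedge\delta)/2$. We have $h_\beta\le h$ on $(0,1]$
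and $h_\beta(y)\le y^{\alpha/2}$ for $y\ge1$. By Lemma~\ref{lem:series} and
Lemma~\ref{lem:away} with $r=1$,
\begin{equation*}
  \tP_1h_\beta(x)\le h(x)+Cw(x)\int_1^\infty p(1,x,y)\,y^{\alpha/2}\,dy .
\end{equation*}
The right-hand side is finite for all $x\in D$, and it is at most $Ch(x)$ for
$x\le1$. Since $\kappa_\beta<\kappa$, identity \eqref{eq:identity} gives
\begin{equation*}
  \int_0^1\tP_sh_{\beta+\alpha}(x)\,ds\le Ch(x),\qquad x\le1.
\end{equation*}
This proves \eqref{eq:occupation}, because
$h(z)=z^{\alpha+\beta-\delta}h_{\beta+\alpha}(z)\le
r^{\alpha/2}h_{\beta+\alpha}(z)$ for $z\le r\le1$.

For $\gamma\in(\beta,\delta)$ we have $\tP_1h_\gamma\ge h_\gamma$ by
\eqref{eq:identity}, and $h_\gamma\le h+h_\beta$. Letting
$\gamma\uparrow\delta$, we get $\tP_1h\ge h$ by dominated convergence. The
opposite inequality is in Lemma~\ref{lem:series}, and \eqref{eq:scaling}
extends the equality to all $t>0$.
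\end{proof}

\section{Two-sided estimates and joint continuity of
\texorpdfstring{$\tp(t,x,y)$}{the heat kernel}}\label{sec:est}
We begin with the upper bound, which is the main step.

\begin{lemma}\label{lem:upper}
For $x,y\in D$ we have $\tp(1,x,y)\le Cw(x)w(y)p(1,x,y)$.
\end{lemma}

\begin{proof}
If $x\vee y\ge1$, this follows from Lemma~\ref{lem:away} with $r=1$ and
symmetry. For $x,y\le1$ we have $p(1,x,y)\approx1$. So, with
\begin{equation*}
  k(t,x,y)=\frac{\tp(t,x,y)}{h(x)h(y)},\qquad
  M(\eta)=\sup\{k(1,x,y):0<x\le1,\ y\ge\eta\},
\end{equation*}
it remains to bound $M(\eta)$ uniformly in $\eta\in(0,1]$. Each $M(\eta)$ is
finite, since Lemma~\ref{lem:away} gives
$k(1,x,y)\le C_\eta(1+y)^{-1-\alpha}y^{\delta-\alpha/2}$ for $x\le1$ and
$y\ge\eta$.

Let $0<\eta<r\le2^{-1/\alpha}$, $x\le1$ and $\eta\le y\le r$. For
$s\in(0,1/2)$ put $\lambda=(1-s)^{-1/\alpha}\in[1,2^{1/\alpha}]$. By
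\eqref{eq:scaling},
\begin{equation*}
  k(1-s,z,y)=\lambda^{1+\alpha-2\delta}\,k(1,\lambda z,\lambda y)\le
  \begin{cases}
    CM(\eta), & z\le r,\\
    CM(r), & z>r.
  \end{cases}
\end{equation*}
Indeed, in the first case $\lambda z\le1$ and $\lambda y\ge\eta$. In the second
case $\lambda y\le1$ and $\lambda z\ge r$, and we use the symmetry of $k$. We
now average \eqref{eq:CK} over $s\in(0,1/2)$, and apply \eqref{eq:occupation}
for $z\le r$ and \eqref{eq:inv} for $z>r$:
\begin{equation*}
  k(1,x,y)=\frac2{h(x)}\int_0^{1/2}\!\!\int_D
  \tp(s,x,z)h(z)\,k(1-s,z,y)\,dz\,ds
  \le C_0r^{\alpha/2}M(\eta)+C_0M(r).
\end{equation*}
Here $C_0\ge1$ depends only on $\alpha$ and $\delta$. The same bound holds for
$y>r$, where $k(1,x,y)\le M(r)$. Taking the supremum, we obtain
\eqref{eq:absorb} with $C=C_0$.

Fix $r\le2^{-1/\alpha}$ such that $C_0r^{\alpha/2}\le1/2$. Since
$M(\eta)<\infty$, it follows that $M(\eta)\le2C_0M(r)$ for every $\eta<r$.
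\end{proof}

Let $\psi(z)=w(z)(1+z)^{-1-\alpha}$. Since $\delta\le1/2$, we have
$\alpha-2\delta>-1$, and so
\begin{equation}\label{eq:psi}
  \psi\le h,\qquad \int_D\psi(z)h(z)\,dz<\infty .
\end{equation}

\subsection{Lower bound of the heat kernel}
The upper bound prevents the mass in \eqref{eq:inv} from concentrating near $0$
or $\infty$. Away from $0$ we can use $\tp\ge p_D$.

\begin{lemma}\label{lem:lower}
For $x,y\in D$ we have $\tp(1,x,y)\ge c\,w(x)w(y)p(1,x,y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper}, $\tp(1,x,z)\le Ch(x)\psi(z)$ for $x\le1$ and
$z\in D$. By \eqref{eq:inv} and \eqref{eq:psi} there are $0<r<1<R$, depending
only on $\alpha$ and $\delta$, such that
\begin{equation*}
  \int_r^R\tp(1,x,z)h(z)\,dz\ge\frac{h(x)}2,\qquad x\le1.
\end{equation*}
Put $A_x=\{z\ge r:|z-x|\le R\}$. Then
\begin{equation*}
  \int_{A_x}\tp(1,x,z)\,dz\ge c\,w(x),\qquad x\in D.
\end{equation*}
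For $x\le1$ this holds because $[r,R]\subset A_x$ and $h$ is bounded on
$[r,R]$. For $x>1$ it holds because $\tp(1,x,z)\ge p_D(1,x,z)\ge c$ for
$z\in[x,x+1]\subset A_x$.

If $z\in A_x$ and $v\in A_y$, then $z,v\ge r$ and $|z-v|\le|x-y|+2R$. Thus
$p_D(1,z,v)\ge c\,p(1,x,y)$ by \eqref{eq:pD}, and \eqref{eq:CK} gives
\begin{equation*}
  \tp(3,x,y)\ge\int_{A_x}\int_{A_y}\tp(1,x,z)\,p_D(1,z,v)\,\tp(1,v,y)\,dv\,dz
  \ge c\,w(x)w(y)p(1,x,y).
\end{equation*}
Finally, $\tp(1,x,y)=\lambda\tp(3,\lambda x,\lambda y)$ with
$\lambda=3^{1/\alpha}$, while $w(\lambda x)\approx w(x)$ and
$p(1,\lambda x,\lambda y)\approx p(1,x,y)$.
\end{proof}

\subsection{Continuity of \texorpdfstring{$\tp(t,x,y)$}{the heat kernel}}
Lower semicontinuity is automatic, and \eqref{eq:inv} upgrades it to
continuity.

\begin{lemma}\label{lem:cont}
The kernel $\tp$ is continuous on $(0,\infty)\times D\times D$.
\end{lemma}

\begin{proof}
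For fixed $s_1,\dots,s_n$ and $z_1,\dots,z_n$, the integrand in
\eqref{eq:simplex}, extended by zero to $t\le s_n$, is lower semicontinuous in
$(t,x,y)$. By Fatou's lemma, so is $\tp$.

Let $(t_j,x_j,y_j)\to(t,x,y)$ in $(0,\infty)\times D\times D$. Put
$f_j=\tp(t_j/2,x_j,\cdot)$ and $f=\tp(t/2,x,\cdot)$, and define $g_j,g$ in the
same way from $y_j,y$. By Lemma~\ref{lem:upper}, \eqref{eq:scaling} and
\eqref{eq:psi}, all these functions are bounded by $K\psi\le Kh$, with $K$
independent of $j$. Lower semicontinuity gives $(f-f_j)^+\to0$ pointwise.
Hence, by \eqref{eq:inv} and dominated convergence,
\begin{equation*}
  \int_D|f-f_j|\,h\,dz=2\int_D(f-f_j)^+h\,dz+h(x_j)-h(x)\longrightarrow0.
\end{equation*}
The same holds for $g_j$ and $g$. By \eqref{eq:CK} and symmetry,
\begin{equation*}
  |\tp(t_j,x_j,y_j)-\tp(t,x,y)|=\Big|\int_D(f_jg_j-fg)\,dz\Big|
  \le K\int_D\big(|f_j-f|+|g_j-g|\big)h\,dz\longrightarrow0.\qedhere
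\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower}, together with \eqref{eq:p}, give
\eqref{eq:main} for $t=1$. Scaling \eqref{eq:scaling} with
$\lambda=t^{-1/\alpha}$ gives it for all $t>0$; in particular $\tp$ is finite.
Joint continuity is Lemma~\ref{lem:cont}.
\end{proof}

\end{document}
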